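# Beilinson's Hodge and Tate Conjectures on a Zariski Open Set of Open Complete Intersections

Claude

*Autonomous unpublished manuscript*

**Abstract.** An open complete intersection is the complement $U$ of a normal crossing union of hypersurface sections in a smooth complete intersection $X\subset\mathbb P^n$. Asakura and Saito used their generalized Jacobian rings to prove Beilinson's Hodge conjecture for very general $U$, that is, off a countable union of exceptional loci. We show that one proper closed subvariety suffices when $n\ge3$, $\dim X\ge2$ and all degrees are at least $7$. Both Beilinson's Hodge conjecture and his Tate conjecture hold at every point outside it. Thus the Noether–Lefschetz locus for Beilinson–Hodge cycles, unlike the classical one, is not Zariski dense, even when its isolated points are counted. For large degrees, $\mathbb P^n$ may be replaced by any smooth projective variety over $\overline{\mathbb Q}$ of dimension at least $3$.

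## Contents

- §0 Introduction
- §1 Boundary points of open complete intersections
- §2 Proof of Theorem (I)
- §3 Proof of Theorem (II)
- §4 A transcendence lemma
- §5 A height bound
- §6 Proof of Theorem (III)
- §7 Beilinson's conjectures for open complete intersections
- §8 Other ambient varieties
- References

## §0. Introduction

Our aim is a Noether–Lefschetz theorem that holds on a Zariski open set. For a smooth complex variety $U$, the space of *Beilinson–Hodge cycles* is
$$BH^q(U)=\operatorname{Hom}_{MHS}\big(\mathbb Q(0),H^q(U,\mathbb Q(q))\big).$$
Its elements are the logarithmic $q$-forms with periods in $(2\pi i)^q\mathbb Q$. Beilinson's Hodge conjecture for $U$ asserts that the regulator $CH^q(U,q)\otimes\mathbb Q\to BH^q(U)$ is surjective. Over a finitely generated field, his Tate conjecture makes the corresponding assertion for the Galois invariants in $\ell$-adic cohomology (see [Be], [J]). The simplest classes in the image are the *symbols of units*
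$$d\log u_1\wedge\dots\wedge d\log u_q,\qquad u_i\in\mathcal O(U)^*.$$

Let $X\subset\mathbb P^n$ be defined by forms $F_1,\dots,F_r$ of degrees $d_i$. Let $U\subset X$ be the complement of the zeros of forms $G_1,\dots,G_s$ of degrees $e_j$. Write $M$ for the space of such systems of forms whose zero loci meet transversally.

Asakura and Saito [AS1] described the infinitesimal variation of Hodge structure of $U$ by a Jacobian ring. They deduced Beilinson's Hodge conjecture off a countable union of analytic subsets of $M$, and obtained the Tate conjecture for specializations supplied by Hilbert's irreducibility theorem [AS2]. They also bounded the codimension of each exceptional component ([AS3], [AS4]). See [AK] and [Ch] for other known cases of the conjecture.

An infinitesimal argument treats one component at a time, and so does not control the closure of their union. For surfaces of degree at least $4$ in $\mathbb P^3$, the classical Noether–Lefschetz locus is in fact dense [CHM]. We prove that the opposite holds for Beilinson–Hodge cycles. The three main theorems are stated in §1 and proved in §2 through §6. In §7 we deduce the following.

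**Theorem (0-1).** *Let $n\ge3$, $r\ge0$, $s\ge1$ and $n-r\ge2$, and suppose that all $d_i$ and $e_j$ are at least $7$. There is a dense Zariski open subset $M^\circ\subset M$, defined over $\overline{\mathbb Q}$, such that the following hold for every $b\in M^\circ(\mathbb C)$ and every $q\ge1$.*

1. *$BH^q(U_b)$ is spanned by symbols of units.*
2. *If the equations are defined over a finitely generated field $k\subset\mathbb C$, then for every prime $\ell$ the space $H^q_{\text{ét}}(U_{b,\bar k},\mathbb Q_\ell(q))^{\operatorname{Gal}(\bar k/k)}$ is spanned by symbols of units.*

*In particular, Beilinson's Hodge and Tate conjectures hold for every member of $M^\circ$.*

In §8 we change the ambient variety.

**Theorem (0-2).** *Let $P$ be a smooth connected projective variety over $\overline{\mathbb Q}$ with a very ample line bundle $\mathcal O(1)$. Suppose that $\dim P\ge3$, or that $P$ is a surface of general type. There is a constant $\delta_0$, depending only on $(P,\mathcal O(1))$, such that the conclusions of Theorem (0-1) hold for open complete intersections of dimension at least $2$ in $P$ whose degrees are all at least $\delta_0$.*

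The case $r=0$ is that of the complement in $P$ of any number of general hypersurface sections.

Non-density of this kind is the subject of the Zilber–Pink conjecture for variations of Hodge structure [K]. The geometric methods of [BKU] deal with components of positive period dimension. Isolated points are the main difficulty, in part because a Galois conjugate of such a point is not known to carry a Hodge class. We avoid this by weakening the Hodge condition to an algebraic one: a linear relation among boundary points in the Jacobians of boundary curves. These curves have fewer moduli than their genus, so the weaker condition is still an unlikely intersection.

The arithmetic part follows the method that Masser and Zannier developed for torsion points (see [GH] for the general result). Linear relations over a one-dimensional base were treated by Barroero and Capuano [BC]. Ge [Ge], building on Habegger [Ha], bounded the heights over a base of any dimension. Barroero, Capuano, Ge and Tropeano [BCGT] recently extended the unlikely intersection results to that setting, away from a degeneracy locus.

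Our Jacobians do not individually have maximal variation, and the degeneracy locus can be everything. The additional observation is that a Beilinson–Hodge cycle gives relations on several curves simultaneously. After each relation is rescaled separately, the combined condition is nondegenerate. Theorem (III) formalizes this. We claim no novelty for its case of a single abelian scheme, nor for the approximation and counting techniques.

We do not prove the conjectures for the members outside $M^\circ$, and the proof does not give equations for that exceptional set.

## §1. Boundary points of open complete intersections

Fix a smooth connected projective variety $P$ of dimension $n$ over $\overline{\mathbb Q}\subset\mathbb C$, with a very ample line bundle $\mathcal O(1)$. Fix $r\ge0$ and $s\ge1$ with $m:=n-r\ge2$, and positive degrees $d_1,\dots,d_r,e_1,\dots,e_s$. Put
$$\delta=\min\{d_i,e_j\},\qquad \mathfrak g=H^0(P,T_P),\qquad q_P=h^1(P,\mathcal O_P).$$
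Let
$$M\subset\prod_iH^0(P,\mathcal O(d_i))\times\prod_jH^0(P,\mathcal O(e_j))$$
be the open set of systems $(F_i,G_j)$ whose zero loci are smooth and meet transversally. A field of definition of a member is understood to be a field of definition of $(P,\mathcal O(1))$ as well.

For a member of $M$, put $X=\{F_1=\dots=F_r=0\}$ and $U=X\setminus\{G_1\cdots G_s=0\}$. For $J\subset\{1,\dots,s\}$ with $|J|\le m$, the *stratum*
$$Z_J=X\cap\{G_j=0\text{ for }j\in J\}$$
is smooth of dimension $m-|J|$. It is connected if $|J|<m$.

**Definition (1-1).** For $|J|=m$, let $\Lambda_J$ be the group of zero-cycles of degree $0$ supported on the finite set $Z_J$. For $|I|=m-1$, put
$$A_I=\operatorname{Pic}^0(Z_I)/\operatorname{Pic}^0(P).$$
Let $\mathcal J$ be a nonempty family of $m$-element subsets of $\{1,\dots,s\}$. Let $\partial\mathcal J$ consist of all $(m-1)$-element subsets of its members. For $I\in\partial\mathcal J$, divisor classes give a homomorphism
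$$cl_I:\ \Gamma_I:=\bigoplus_{J\in\mathcal J,\ J\supset I}\Lambda_J\longrightarrow A_I.$$
We denote by $M_{\mathcal J}\subset M(\mathbb C)$ the set of members for which *none* of the maps $cl_I$, $I\in\partial\mathcal J$, is injective.

The first main theorem reduces both conjectures to these sets.

**Theorem (I).** *If $b\in M(\mathbb C)$ lies in no $M_{\mathcal J}$, then assertions (1) and (2) of Theorem (0-1) hold for $U_b$.*

The second concerns the variation of the $A_I$. We consider three conditions on a general member of $M$.

- **(A)** For every curve stratum $C$, the map $\mathfrak g\to H^0(C,T_P|_C)$ is surjective.
- **(B)** For every curve stratum $C$, we have $h^0(C,N_{C/P})<g(C)-q_P$.
- **(C)** If $J'\subset J$ with $|J'|=m-2$ and $|J|=m$, then no nonzero element of $\mathfrak g$ is tangent to the surface $Z_{J'}$ at every point of $Z_J$.

Fix $\mathcal J$. Choose a connected finite étale cover $M'\to M$ on which the points of each $Z_J$ become sections. Choose it also so that each $A_I$ is isogenous to a principally polarized abelian scheme with level $3$ structure, and replace $A_I$ by that scheme. Since $\Gamma_I$ is torsion-free, this does not affect the injectivity of $cl_I$.

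Let $\rho_I$ be the map from $M'$ to the fine moduli space that classifies $A_I$, and put $\rho=(\rho_I)_{I\in\partial\mathcal J}$. Let $\mu$ be the map that records each $A_I$ together with the images of a basis of $\Gamma_I$. Its target is a product of fibre powers of universal abelian varieties.

**Theorem (II).** *Assume (A), (B) and (C).*

1. *The geometric generic fibre of $\prod_{I\in\partial\mathcal J}A_I$ has endomorphism ring $\mathbb Z^{\partial\mathcal J}$.*
2. *Each map $cl_I:\Gamma_I\to A_I(M')$ is injective.*
3. *The dimension of $\rho_I(M')$ is less than the relative dimension of $A_I$.*
4. *$\dim\mu(M')=\dim\rho(M')$.*

The last main theorem is a specialization theorem for several abelian schemes at once.

**Theorem (III).** *Let $B$ be a smooth irreducible quasi-projective variety over $\overline{\mathbb Q}$. For $1\le i\le t$, let $A_i\to B$ be a principally polarized abelian scheme of relative dimension $g_i$, with moduli map $\rho_i$. Let $\Gamma_i\subset A_i(B)$ be a finitely generated torsion-free subgroup. Assume:*

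- *(a) the geometric generic fibre of $A_1\times_B\dots\times_BA_t$ has endomorphism ring $\mathbb Z^t$;*
- *(b) $\dim\rho_i(B)<g_i$ for every $i$;*
- *(c) the map $(\rho_1,\dots,\rho_t)$ is generically finite.*

*Then the set*
$$\Sigma=\{b\in B(\mathbb C):\ \text{none of the maps }\Gamma_i\to A_{i,b}\text{ is injective}\}$$
*is contained in a proper closed subvariety defined over $\overline{\mathbb Q}$.*

**Corollary (1-1).** *Under (A), (B) and (C), assertions (1) and (2) of Theorem (0-1) hold on a dense Zariski open subset of $M$ defined over $\overline{\mathbb Q}$.*

*Proof.* Fix $\mathcal J$, and let $B$ be a smooth dense open subset of the closure of $\mu(M')$. The schemes $A_I$ and the sections in $\Gamma_I$ are pulled back from $B$. By Theorem (II) they satisfy the hypotheses of Theorem (III). Hence the preimage of $M_{\mathcal J}$ lies in a proper closed subvariety of $M'$ over $\overline{\mathbb Q}$. Since $M'\to M$ is finite, $M_{\mathcal J}$ lies in one of $M$. There are finitely many $\mathcal J$, so Theorem (I) gives the result. ∎

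## §2. Proof of Theorem (I)

We treat both assertions together. Let $R=\mathbb Q$ or $\mathbb Q_\ell$. Call a class in $H^a(V,R(a))$ *special* if it lies in $BH^a(V)$ or, respectively, is fixed by an open subgroup of the Galois group. Symbols of units are special.

Let $Z_I^\circ$ be the complement in $Z_I$ of the smaller strata. The iterated residues
$$\operatorname{Res}_I:H^q(U,R(q))\to H^{q-|I|}\big(Z_I^\circ,R(q-|I|)\big)$$
preserve special classes. Since $U$ is affine, we may assume $1\le q\le m$. For $|J|=q$, the residue $\operatorname{Res}_J\alpha$ is a locally constant function on $Z_J$.

For $|I|=q-1$, the class $\operatorname{Res}_I\alpha\in H^1(Z_I^\circ,R(1))$ has residue divisor
$$D_I=\sum_{j\notin I}\varepsilon(j,I)\operatorname{Res}_{I\cup\{j\}}\alpha, \tag{2-1}$$
where $\varepsilon(j,I)$ is the sign of the permutation that orders $(j,I)$. By the Gysin sequence, $D_I$ has class zero in $H^2(Z_I,R(1))$.

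**Lemma (2-1).** *Let $\alpha\in H^q(U,R(q))$ be special. If $\operatorname{Res}_J\alpha$ is constant on $Z_J$ for every $J$ with $|J|=q$, then $\alpha$ is a linear combination of symbols of units.*

*Proof.* View the constants $c_J$ as the coordinates of an element $c\in\bigwedge^qR^s$. The hyperplane class is nonzero on each $Z_I$ with $|I|=q-1$. Thus (2-1) gives
$$\sum_{j\notin I}\varepsilon(j,I)\,e_j\,c_{I\cup\{j\}}=0.$$
This says that $c$ is killed by contraction with the linear form $e=(e_1,\dots,e_s)$. Hence $c\in\bigwedge^q\ker e$.

An integral vector $x\in\ker e$ is the residue vector of the unit $\prod G_j^{x_j}$. After subtracting symbols of such units, we may therefore assume $c=0$. Then $\alpha$ lies in $(W_{2q-1}H^q(U))(q)$ by [D1, §3.2]. This space has negative weights, so it contains no nonzero special class. In the $\ell$-adic case this uses [D2]. ∎

For $q<m$ the strata $Z_J$ with $|J|=q$ are connected, and the lemma applies. Let $q=m$, and suppose that a special class $\alpha$ is not a combination of symbols. By the lemma, the family
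$$\mathcal J=\{J:\ |J|=m,\ \operatorname{Res}_J\alpha\text{ is not constant}\}$$
is nonempty. Write $\operatorname{Res}_J\alpha=c_J[Z_J]+\gamma_J$ with $\gamma_J\in\Lambda_J\otimes R$. Then $\gamma_J\ne0$ exactly when $J\in\mathcal J$.

Let $I\in\partial\mathcal J$. We claim that $D_I$ vanishes in $\operatorname{Pic}^0(Z_I)\otimes R$. For $R=\mathbb Q$ this is Abel's theorem, since $\operatorname{Res}_I\alpha$ is special.

For $R=\mathbb Q_\ell$, enlarge $k$ so that $\alpha$ is invariant and the boundary points are rational. The obstruction to lifting $D_I$ to an invariant class in $H^1(Z_I^\circ,\mathbb Q_\ell(1))$ is its image under the Kummer map
$$\operatorname{Pic}^0(Z_I)(k)\otimes\mathbb Q_\ell\to H^1\big(k,V_\ell\operatorname{Pic}^0(Z_I)\big).$$
This map is injective because $\operatorname{Pic}^0(Z_I)(k)$ is finitely generated. The claim follows.

The terms $c_J[Z_J]$ contribute to $D_I$ a multiple of the hyperplane class. That multiple has degree zero, so it is zero. Hence
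$$\sum_{j\notin I}\varepsilon(j,I)\,\gamma_{I\cup\{j\}}$$
is a nonzero element of $\ker(cl_I\otimes R)$. Since $R$ is flat over $\mathbb Z$, the map $cl_I$ is not injective. This holds for every $I\in\partial\mathcal J$, so $b\in M_{\mathcal J}$. ∎

## §3. Proof of Theorem (II)

By (B), each $A_I$ has positive dimension $g(Z_I)-q_P$.

*Proof of (1).* Let $j\in I$, and vary only $G_j$. The curve $Z_I$ then moves in a very ample linear system on the surface $Z_{I\setminus\{j\}}$. Its vanishing cohomology is $H^1(A_I,\mathbb Q)$, by the Lefschetz theorems. By the theorem of Kazhdan and Margulis [D2, 5.10], the resulting monodromy is Zariski dense in $Sp(H^1(A_I,\mathbb Q))$. It acts trivially on $H^1(A_{I'},\mathbb Q)$ whenever $j\notin I'$.

A homomorphism between geometric generic fibres commutes with a subgroup of finite index in the monodromy. Thus $A_I$ has endomorphism ring $\mathbb Z$. For $I\ne I'$, choosing $j\in I\setminus I'$ shows that there is no nonzero homomorphism between $A_I$ and $A_{I'}$. ∎

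*Proof of (2).* Suppose that $0\ne\gamma=\sum\gamma_J\in\Gamma_I$ maps to zero. Choose $J=I\cup\{j\}$ with $\gamma_J\ne0$. Since $\gamma_J$ has degree zero, two points $p,p'\in Z_J$ have different coefficients in it.

Vary only $G_j$. The curve $Z_I$ and the other point strata on it remain fixed. The monodromy on $Z_J$ is the full symmetric group [ACGH, III, §1]. By analytic continuation, the relation obtained from $\gamma$ by exchanging $p$ and $p'$ also holds identically. Subtracting the two relations, we find that a fixed nonzero multiple of $p-p'$ vanishes in $A_I$ for all nearby $G_j$.

Since $\mathcal O(e_j)$ separates points, $(p,p')$ sweeps out an open subset of $Z_I\times Z_I$. Thus all differences of points have bounded order in $A_I$. They generate $A_I$, so $A_I=0$, a contradiction. ∎

*Proof of (3).* The map $\rho_I$ is locally constant on the fibres of the map from $M'$ to the Hilbert scheme of $P$ that records $Z_I$. Hence $\dim\rho_I(M')\le h^0(Z_I,N_{Z_I/P})$ for a general member. Now apply (B). ∎

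*Proof of (4).* Let $b\in M'$ be general. Let $Y$ be a small connected neighbourhood of $b$ in its fibre under $\rho$. We may assume that $Y$ is smooth and that (A) and (C) hold at all its points. It suffices to show that $\mu$ is constant on $Y$.

Along $Y$, the Jacobian of $Z_I$ is isogenous to the fixed abelian variety $A_I\times\operatorname{Pic}^0(P)$. Its moduli point therefore takes countably many values, and so is constant. By Torelli's theorem the curves $Z_{I,y}$, $y\in Y$, are all isomorphic. After shrinking $Y$ we get a fixed curve $C_I$ and a holomorphic family of embeddings
$$\phi_{I,y}:C_I\xrightarrow{\ \sim\ }Z_{I,y}\subset P.$$

Take a tangent vector at any point of $Y$, and denote differentiation along it by a dot. By (A), $\dot\phi_I$ is the restriction of some $v_I\in\mathfrak g$.

Let $I\subset J\in\mathcal J$, and choose another $(m-1)$-element subset $I'\subset J$. It also belongs to $\partial\mathcal J$. Write a point of $Z_{J,y}$ as
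$$p(y)=\phi_{I,y}(x(y))=\phi_{I',y}(x'(y)).$$
Differentiation gives
$$(v_I-v_{I'})(p)=d\phi_{I'}(\dot x')-d\phi_I(\dot x). \tag{3-1}$$
The right side is tangent to the surface $Z_{I\cap I'}$. This holds at every $p\in Z_J$, so $v_I=v_{I'}$ by (C). The curves $Z_I$ and $Z_{I'}$ have distinct tangent lines at $p$. Hence (3-1) forces $\dot x=0$.

Thus all points occurring in $\Gamma_I$ are constant on $C_I$. The homomorphism $\operatorname{Pic}^0(C_I)\to A_I$ is also constant, by rigidity. Hence $\mu$ is constant on $Y$. ∎

## §4. A transcendence lemma

From here through §6 we use the notation of Theorem (III). That theorem is trivial if $B$ is a point or if some $\Gamma_i$ is zero, so we exclude these cases. Put
$$g=\sum g_i,\qquad l_i=\operatorname{rank}\Gamma_i,\qquad \Gamma=\bigoplus\Gamma_i,$$
$$\Gamma^*_{\mathbb R}=\{\nu\in\Gamma\otimes\mathbb R:\ \nu_i\ne0\text{ for all }i\}.$$
Call a point of $B(\mathbb C)$ *generic* if it lies on no proper closed subvariety defined over $\overline{\mathbb Q}$.

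Let $\Delta\subset B(\mathbb C)$ be a small closed coordinate ball. In a neighbourhood of $\Delta$, write
$$A_i=\mathbb C^{g_i}/(\mathbb Z^{g_i}+\tau_i\mathbb Z^{g_i}).$$
Choose holomorphic logarithms of a basis of $\Gamma_i$. By linearity, each $\nu_i\in\Gamma_i\otimes\mathbb R$ then has a holomorphic logarithm $z_i(\nu_i)$. Write
$$z_i(\nu_i)=x_i(\nu_i)+\tau_i\,y_i(\nu_i) \tag{4-1}$$
with $x_i$ and $y_i$ real. These *Betti coordinates* define a real analytic map
$$\beta_\nu=\big(x_i(\nu_i),y_i(\nu_i)\big)_i:\ \Delta\to\mathbb R^{2g},$$
which depends linearly on $\nu$. If $\gamma\in\Gamma$ vanishes at $b$, then $\beta_\gamma(b)\in\mathbb Z^{2g}$.

We use two results about an admissible graded-polarized integral variation of mixed Hodge structure on a smooth irreducible variety $Y$. Let $N$ be its connected algebraic monodromy group, with unipotent radical $N_u$.

- **Normality** [An, §5, Theorem 1]. At a Hodge-generic point, $N$ is a normal subgroup of the Mumford–Tate group.
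- **Ax–Schanuel** ([GK, Theorem 1.1]; also [Chi]). Let $\mathcal D$ be the orbit of a period point under $N(\mathbb R)^+N_u(\mathbb C)$. Consider a nonconstant holomorphic curve germ that is Zariski dense in $Y$. Along it, the coordinates on $Y$ and the coordinates of a local period map generate a field of transcendence degree at least $1+\dim\mathcal D$ over $\mathbb C$.

The next lemma is the key to both the height bound and the counting argument.

**Lemma (4-1).** *Let $\nu\in\Gamma^*_{\mathbb R}$, and let $b:(0,1)\to\Delta$ be a nonconstant real analytic arc. Suppose that $\beta_\nu\circ b$ takes its values in a semialgebraic set of dimension at most $1$. Then the Zariski closure $Y\subset B_{\mathbb C}$ of the arc contains no generic point.*

*Proof.* The variety $Y$ is irreducible of positive dimension. Suppose that it contains a generic point. Then its very general point is generic, and we may replace $Y$ by its smooth locus and shorten the arc.

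Let $S$ be the set of $i$ for which $\rho_i|_Y$ is nonconstant. By (c), the map $(\rho_1,\dots,\rho_t)$ is generically finite on $Y$. Hence $S\ne\emptyset$, and (b) gives
$$\dim Y\le\sum_{i\in S}\dim\rho_i(Y)<\sum_{i\in S}g_i. \tag{4-2}$$

For $i\in S$, the one-motive $[\Gamma_i\to A_i]$ gives a variation of mixed Hodge structure on $Y$ whose rational form is an extension
$$0\to H_i\to V_i\to\Gamma_i\otimes\mathbb Q\to0,\qquad H_i=H_1(A_i,\mathbb Q).$$
Let $N$ be the connected algebraic monodromy group of $\bigoplus_{i\in S}V_i$. Its image on $\bigoplus H_i$ is semisimple [D1, §4.2]. Thus $N_u$ is the kernel of its action on $\bigoplus H_i$, and it is a subspace of $\bigoplus\operatorname{Hom}(\Gamma_i,H_i)$.

*Claim.* $N_u=\bigoplus_{i\in S}\operatorname{Hom}(\Gamma_i,H_i)$.

Work at a point $y\in Y$ that is both generic in $B$ and Hodge-generic in $Y$. By (a), the $H_{i,y}$ are pairwise nonisomorphic simple Hodge structures with endomorphism algebra $\mathbb Q$. By normality, $N_u$ is a sub-Hodge structure. Therefore
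$$N_u=\bigoplus_{i\in S}W_i\otimes H_i,\qquad W_i\subset\operatorname{Hom}(\Gamma_i,\mathbb Q).$$

Suppose that some $W_i$ kills an element $\gamma\ne0$ of $\Gamma_i$. Let $V_\gamma\subset V_i$ be the preimage of $\mathbb Q\gamma$. The group $N_u$ acts trivially on $V_\gamma$. Hence $N$ acts through a reductive group, and $\gamma$ lifts to an invariant vector.

Moreover $H_i^N=0$. Indeed, this space is a sub-Hodge structure of the simple $H_{i,y}$, and it is not everything because $A_i|_Y$ is not isotrivial. Thus $V_\gamma^N\to\mathbb Q\gamma$ is an isomorphism.

By normality, $V_\gamma^N$ is a sub-mixed Hodge structure. The extension $V_{\gamma,y}$ therefore splits, which means that $\gamma(y)$ is torsion. This is impossible at a generic point, and the claim follows.

Let $\mathcal D_0$ be the image of $\mathcal D$ in the product of Siegel spaces. It is open in an algebraic variety, its compact dual. By the claim,
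$$\dim\mathcal D=\dim\mathcal D_0+\sum_{i\in S}g_il_i.$$
The coordinates of the period map are the $\tau_i$ and the logarithms of a basis of $\Gamma_i$, for $i\in S$.

Extend the arc, and the functions $\beta_\nu\circ b$, holomorphically near one parameter value. The coordinates of $\beta_\nu\circ b$ have transcendence degree at most $1$. By (4-1), each $z_i(\nu_i)$ lies in the field generated by these coordinates and $\tau_i$. Since $\nu_i\ne0$, we can complete it to a basis of $\Gamma_i\otimes\mathbb R$ with $l_i-1$ further vectors. Ax–Schanuel now gives
$$1+\dim\mathcal D_0+\sum_{i\in S}g_il_i\ \le\ \dim Y+\dim\mathcal D_0+1+\sum_{i\in S}g_i(l_i-1).$$
Thus $\sum_{i\in S}g_i\le\dim Y$, which contradicts (4-2). ∎

## §5. A height bound

Choose a number field $K$ over which $B$, the polarized $A_i$ and the sections in $\Gamma$ are defined. Let $h\ge0$ be the height attached to a projective embedding of $B$. It is the height function of a nef adelic line bundle $\overline H$, whose curvature form we denote by $\omega_H$.

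**Proposition (5-1).** *There is a dense open subset of $B$ on which the algebraic points of $\Sigma$ have bounded height.*

The proof approximates real relations by rational ones, as in [Ha] and [Ge].

Choose on each $A_i$ a symmetric rigidified line bundle that induces twice the polarization. For $b\in B(\overline{\mathbb Q})$, the associated Néron–Tate heights give a positive semidefinite quadratic form
$$Q_b(\nu)=\sum_i\hat h(\nu_i(b)),\qquad\nu\in\Gamma\otimes\mathbb R.$$
Fix a norm on $\Gamma\otimes\mathbb R$. The Silverman–Tate estimate [DGH, Appendix A], applied to a basis, gives a constant $C$ with
$$Q_b(\nu)\le C|\nu|^2(h(b)+1). \tag{5-1}$$

For real $\nu$, put
$$\theta_i=dz_i(\nu_i)-(d\tau_i)\,y_i(\nu_i)=dx_i(\nu_i)+\tau_i\,dy_i(\nu_i).$$
The *Betti form* $\omega_\nu$ is a fixed positive multiple of
$$\sqrt{-1}\,\sum_i{}^t\theta_i\wedge(\operatorname{Im}\tau_i)^{-1}\overline{\theta_i}.$$
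It is a globally defined semipositive $(1,1)$-form on $B(\mathbb C)$, and it is quadratic in $\nu$. It is positive definite exactly where $\beta_\nu$ is an immersion.

Put $w=\dim B$. We use three facts from the theory of adelic line bundles on quasi-projective varieties. A tilde denotes the geometric part.

1. For $\gamma\in\Gamma\otimes\mathbb Q$ there is a nef adelic $\mathbb Q$-line bundle $\overline L_\gamma$ on $B$ with height function $b\mapsto Q_b(\gamma)$ and curvature $\omega_\gamma$. It is the pull-back by $\gamma$ of the invariant adelic line bundle on $\prod A_i$ [YZ, §6].
2. Top intersection numbers of the geometric parts of nef adelic line bundles equal the integrals over $B(\mathbb C)$ of the products of their curvature forms [Gu].
3. If $\overline L$ and $\overline L'$ are nef and $\widetilde L^w>w\,\widetilde L^{w-1}\widetilde L'$, then $h_{\overline L}-h_{\overline L'}$ is bounded below on a dense open subset. This combines Siu's inequality [YZ, Theorem 5.2.2] with the height inequality of [YZ, §5.3].

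By (1) and (2), the integrals
$$V(\nu)=\int_{B(\mathbb C)}\omega_\nu^w,\qquad V'(\nu)=\int_{B(\mathbb C)}\omega_\nu^{w-1}\wedge\omega_H$$
converge absolutely for rational $\nu$. Their integrands are polynomial in $\nu$, so by interpolation every coefficient is integrable. Thus $V$ and $V'$ are polynomials on $\Gamma\otimes\mathbb R$.

**Lemma (5-1).** *$V(\nu)>0$ for every $\nu\in\Gamma^*_{\mathbb R}$.*

*Proof.* Otherwise $\beta_\nu$ is nowhere an immersion. The open set on which it has maximal rank contains a generic point. By the constant rank theorem, a nonconstant real analytic arc through this point lies in a fibre of $\beta_\nu$. This contradicts Lemma (4-1). ∎

*Proof of Proposition (5-1).* Let $\mathbb S$ be the product of the unit spheres of the spaces $\Gamma_i\otimes\mathbb R$. It is a compact subset of $\Gamma^*_{\mathbb R}$. At an algebraic point $b\in\Sigma$ there is a nonzero relation in every $\Gamma_i$. Dividing each relation by its own norm gives a vector $\nu'\in\mathbb S$ with $Q_b(\nu')=0$.

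Fix $\nu\in\mathbb S$. By Lemma (5-1) there is a rational $\epsilon>0$ with $V(\nu)>w\epsilon V'(\nu)$. Choose $\eta>0$ so that this inequality persists on the ball of radius $\eta$ about $\nu$, and so that $4C\eta^2\le\epsilon/2$. Choose a rational vector $\gamma$ in this ball. By (3) there are a dense open set $B_\nu$ and a constant $c_\nu$ such that
$$Q_b(\gamma)\ge\epsilon h(b)-c_\nu\qquad\text{for }b\in B_\nu(\overline{\mathbb Q}).$$
If $Q_b(\nu')=0$ for some $\nu'$ in the same ball, then (5-1) gives
$$Q_b(\gamma)=Q_b(\gamma-\nu')\le\tfrac{\epsilon}{2}\,(h(b)+1).$$
The two inequalities bound $h(b)$. Finitely many such balls cover $\mathbb S$, and we take the intersection of the corresponding sets $B_\nu$. ∎

## §6. Proof of Theorem (III)

The set $\Sigma$ is a countable union of closed subvarieties defined over $\overline{\mathbb Q}$. It therefore suffices to show that its algebraic points are not Zariski dense. Shrink $B$ and enlarge $K$ so that $B$ is closed in an affine space over $K$. By Proposition (5-1), we may assume that the algebraic points of $\Sigma$ have bounded height.

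Let $b\in\Sigma$ be algebraic, and put $D=[K(b):K]$. We record two consequences of the height bound.

First, at least half of the $D$ conjugates of $b$ over $K$ lie in a fixed compact subset of $B(\mathbb C)$. Indeed, the mean of $\log^+\|b^\sigma\|$ over these conjugates is bounded. Cover this compact set by finitely many balls $\Delta$ as in §4.

Second, $b$ satisfies small relations. We use the following estimate, which is due to Masser [Ma] in combination with results of David and Masser–Wüstholz (see [BC, §6]):

> Fix $g$, $l$ and $C_0$. There are constants $c$ and $\kappa$ with the following property. Let $A$ be a principally polarized abelian variety of dimension $g$ over a number field of degree $D$, with stable Faltings height at most $C_0$. If $l$ rational points of Néron–Tate height at most $C_0$ are linearly dependent, then they satisfy a nonzero integral relation whose coefficients have absolute value at most $cD^\kappa$.

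In our situation the Faltings heights of the $A_{i,b}$ are bounded because $h(b)$ is. The Néron–Tate heights of a basis of $\Gamma$ are bounded by (5-1). So there is a vector $\gamma\in\Gamma\cap\Gamma^*_{\mathbb R}$ that vanishes at $b$ and has norm $O(D^\kappa)$, where we may take $\kappa\ge1$. It vanishes at every conjugate of $b$ as well. Thus each conjugate $b^\sigma\in\Delta$ satisfies
$$\beta_\gamma(b^\sigma)\in\mathbb Z^{2g},\qquad\|\beta_\gamma(b^\sigma)\|_\infty\le c_1D^\kappa, \tag{6-1}$$
with $c_1\ge1$ independent of $b$.

The maps $\beta_\nu:\Delta\to\mathbb R^{2g}$, for $\nu\in\Gamma^*_{\mathbb R}$, form a definable family in the o-minimal structure $\mathbb R_{an}$. The counting theorem of Habegger and Pila [HP, Theorem 7.1], applied to their graphs, says the following:

> For each $\epsilon>0$ there are a constant $c_2$ and finitely many definable families of triples $(\nu,W,\psi)$, where $W\subset\mathbb R^{2g}$ is a block and $\psi:W\to\Delta$ is continuous with $\beta_\nu\circ\psi=\mathrm{id}$, with the following property. For every $\nu$ and $T\ge1$, consider the points of $\Delta$ that are isolated in their fibre under $\beta_\nu$ and have integral image of sup norm at most $T$. They are covered by at most $c_2T^\epsilon$ of the sets $\psi(W)$ belonging to $\nu$.

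We need only one property of blocks: a block is either a single point, or it contains a nonconstant semialgebraic arc through each of its points.

Take $\epsilon=1/(2\kappa)$. Let $E_\Delta\subset\Delta$ be the union of

- all sets $\psi(W)$ with $\dim W>0$, and
- the set of points that are not isolated in their fibre under $\beta_\nu$, for some $\nu\in\Gamma^*_{\mathbb R}$.

The set $E_\Delta$ is definable and does not depend on $b$.

**Lemma (6-1).** *$E_\Delta$ lies in a proper closed subvariety of $B$ defined over $\overline{\mathbb Q}$.*

*Proof.* Let $b_0\in E_\Delta$. There are a vector $\nu\in\Gamma^*_{\mathbb R}$ and a continuous injective definable path starting at $b_0$ whose image under $\beta_\nu$ lies in a semialgebraic set of dimension at most $1$. In the first case of the definition, lift an arc of $W$ by $\psi$. In the second, apply curve selection in the fibre.

After shortening, the path is real analytic except possibly at its initial point. The Zariski closure of the analytic part contains $b_0$. By Lemma (4-1), $b_0$ is not generic.

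Thus $E_\Delta$ is covered by the countably many proper closed subvarieties over $\overline{\mathbb Q}$. Being definable in $\mathbb R_{an}$, it is a finite union of connected real analytic manifolds [DM]. By Baire's theorem, one of these subvarieties contains an open part of any given such manifold. By analytic continuation it contains the whole manifold. So finitely many subvarieties cover $E_\Delta$. ∎

Choose a proper closed subvariety $B_1\subset B$, defined over $K$, that contains the finitely many sets $E_\Delta$. Suppose that $b\notin B_1$. Then no conjugate of $b$ lies in any $E_\Delta$.

Each conjugate in $\Delta$ is therefore isolated in its fibre under $\beta_\gamma$, and it can be covered only by a block that is a single point. By (6-1), there are $O(D^{1/2})$ such conjugates. But the balls together contain at least $D/2$ conjugates. Hence $D$ is bounded.

The height is bounded too. By Northcott's theorem, only finitely many algebraic points of $\Sigma$ lie outside $B_1$. ∎

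## §7. Beilinson's conjectures for open complete intersections

We deduce Theorem (0-1) from Corollary (1-1) by checking (A), (B) and (C). The two lemmas below are stated so that they can also be used in §8.

For integers $\delta\ge1$ and $c\ge0$, put
$$\vartheta(\delta,c)=\frac1{\delta^2}\sum_{0\le u,u'<\delta}\min(u+c+2,\ u').$$

**Lemma (7-1).** *Let $n\ge3$, and let $C\subset\mathbb P^n$ be a smooth complete intersection curve of degrees $a_1,\dots,a_{n-1}\ge\delta$. Then*
$$g(C)-1-\sum_ih^0(C,\mathcal O(a_i+c))\ \ge\ \deg C\cdot\Big((n-1)\big(\vartheta(\delta,c)-c-2\big)-1\Big).$$

*Proof.* Let $\alpha_i$ be independent random variables, uniformly distributed on $\{0,\dots,a_i-1\}$, and put $\xi=\sum\alpha_i$. The curve is projectively normal, with Hilbert series
$$(1-x)^{-2}\prod_i(1+x+\dots+x^{a_i-1}).$$
Together with adjunction, this gives
$$h^0(C,\mathcal O(a))=\deg C\cdot\mathbb E\max(a+1-\xi,0),\qquad g(C)-1=\deg C\cdot(\mathbb E\xi-1).$$
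Put $u_i=a_i-1-\alpha_i$ and $\xi_i=\xi-\alpha_i$. Then
$$\max(a_i+c+1-\xi,0)=u_i+c+2-\min(u_i+c+2,\xi_i).$$
Since $\sum\mathbb Eu_i=\mathbb E\xi$, the left side of the asserted inequality equals
$$\deg C\cdot\Big(\sum_i\big(\mathbb E\min(u_i+c+2,\xi_i)-c-2\big)-1\Big).$$
Choose $i'\ne i$. Then $\xi_i\ge\alpha_{i'}$. The variables $u_i$ and $\alpha_{i'}$ are independent, and each stochastically dominates the uniform distribution on $\{0,\dots,\delta-1\}$. Hence each expectation in the sum is at least $\vartheta(\delta,c)$. ∎

**Lemma (7-2).** *Let $P$ be as in §1, with $n\ge3$, and put $l=\dim\mathfrak g$. Suppose that for every $a\ge\delta$, the sections of $\mathcal O(a)$ have arbitrary $1$-jets at $l$ general points of $P$. Then (C) holds.*

*Proof.* The functionals $v\mapsto\lambda(v(p))$, with $p\in P$ and $\lambda\in T_p^*P$, span $\mathfrak g^*$. Hence $l$ general pairs $(p_i,\lambda_i)$ give a basis of $\mathfrak g^*$.

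The set $Z_J$ is cut out by $n$ equations, and the surface $Z_{J'}$ by $n-2\ge1$ of them. Let $f$ be one of the latter. Choose the $n$ equations to vanish at every $p_i$, with linearly independent differentials there and with $df(p_i)=\lambda_i$.

By the implicit function theorem, every nearby system has common zeros $p_i'$ near the $p_i$. The functionals $v\mapsto df(v(p_i'))$ still form a basis of $\mathfrak g^*$. So the condition for $(J',J)$ holds for some member of $M$. It is a Zariski open condition, so it holds for a general member. ∎

*Proof of Theorem (0-1).* Let $P=\mathbb P^n$, and let $C$ be a curve stratum of degrees $a_1,\dots,a_{n-1}\ge7$.

**(A).** We have $K_C=\mathcal O_C(a)$ with $a=\sum a_i-n-1\ge1$. By projective normality, the multiplication map
$$H^0(\mathcal O_C(a-1))^{n+1}\to H^0(\mathcal O_C(a))$$
is surjective. Dually, $H^1(\mathcal O_C)\to H^1(\mathcal O_C(1))^{n+1}$ is injective. By the Euler sequence, every section of $T_P|_C$ comes from $H^0(\mathcal O_C(1))^{n+1}$, and hence from $\mathfrak g$.

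**(B).** Counting, for $1\le v\le6$, the pairs with $\min(u+2,u')\ge v$, we find
$$\vartheta(7,0)=\frac{42+35+24+15+8+3}{49}=\frac{127}{49}.$$
Since $N_{C/P}=\bigoplus\mathcal O_C(a_i)$, Lemma (7-1) gives
$$g(C)-1-h^0(N_{C/P})\ \ge\ \deg C\cdot\Big(\frac{29(n-1)}{49}-1\Big)>0.$$

**(C).** Here $l=n(n+2)\le\binom{n+3}{3}$, so $l$ general points impose independent conditions on cubics. Let $f_i$ be a cubic that vanishes at all these points except $p_i$. For $a\ge7$, the products of $f_i^2$ with forms of degree $a-6$ have an arbitrary $1$-jet at $p_i$, and zero $1$-jet at the other points. Thus Lemma (7-2) applies.

Corollary (1-1) completes the proof. ∎

*Remark (7-1).* In top degree, the complex span of the symbols of units is the space $\wedge_X^{n-r}(G_1,\dots,G_s)$. By [AS1, Theorem (II′)], this space measures the failure of duality in the Jacobian ring. Theorem (0-1) says that, at every point of $M^\circ$, it contains all logarithmic top forms with rational periods.

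## §8. Other ambient varieties

We prove Theorem (0-2) by checking (A), (B) and (C) for large $\delta$. None of the bounds on $\delta$ below depends on $r$ or $s$.

By Serre duality and Serre vanishing, $H^i(P,T_P(-a))=0$ for $i<n$ and all large $a$. The Koszul resolution of the ideal of a curve stratum $C$ then gives $H^1(P,\mathcal I_C\otimes T_P)=0$. This proves (A).

Suppose that $n\ge3$. Lemma (7-2) gives (C) for large $\delta$. To prove (B), choose a finite linear projection $\pi:P\to\mathbb P^n$, of degree $D$ say. The sheaf $\pi_*\mathcal O_P$ is locally free of rank $D$. Choose an injection
$$\pi_*\mathcal O_P\hookrightarrow\mathcal O(c)^{D},\qquad c\ge0.$$

Let $C_0\subset\mathbb P^n$ be a general complete intersection curve of degrees $a_i\ge\delta$, and put $C=\pi^{-1}(C_0)$. The curve $C$ is smooth and connected, and the injection remains injective on $C_0$. Using also Hurwitz's formula, we obtain
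$$h^0(C,\mathcal O(a_i))\le D\,h^0(C_0,\mathcal O(a_i+c)),\qquad g(C)-1\ge D\,(g(C_0)-1).$$
Since $\vartheta(\delta,c)\to\infty$ as $\delta\to\infty$, Lemma (7-1) gives $g(C)-h^0(N_{C/P})>q_P$ for large $\delta$. By upper semicontinuity, the same holds for a general complete intersection curve of these degrees in $P$. This proves (B).

Finally, suppose that $P$ is a surface of general type. Then $\mathfrak g=0$, so (C) is automatic. Let $H$ be the class of $\mathcal O(1)$, and let $C\in|eH|$ be smooth with $e$ large. We have $h^0(N_{C/P})\le h^0(P,\mathcal O(e))+q_P$. Riemann–Roch and adjunction then give
$$g(C)-h^0(N_{C/P})\ \ge\ e\,K_P\cdot H+1-\chi(\mathcal O_P)-q_P.$$
Since $K_P\cdot H>0$, condition (B) holds for large $e$.

In both cases Corollary (1-1) applies. ∎
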